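# The Axial Anomaly at the Chiral Transition of Finite Temperature QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two exact inequalities are derived for the chiral transition of lattice QCD with overlap quarks. For massless quarks, the scaling dimension of the flavor determinant at a conformal critical point is at most $N_F$ times that of the order parameter. A critical point with restored $U(1)_A$ is therefore unstable unless $\eta\ge 6/N_F-1$. For massive quarks, the topological susceptibility is bounded from below when the action contains a 't Hooft vertex of any strength $g>0$. For $N_F=2$ and $2+1$ the bound is $1/\chi_t\le 2/(m\Sigma)+1/(g\Sigma^2)$ at every temperature and volume, and it excludes the $U(2)\times U(2)$ universality class with no further assumption. For $N_F=3,4,5$ it excludes restoration of $U(1)_A$ if $\eta<6/N_F-1$ and hyperscaling holds. The order of the transition for $N_F\ge3$ is not determined.

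## 1 Introduction and the Positivity of the Action

The order of the chiral transition with massless quarks shapes the whole phase diagram of QCD. On coarse lattices with Wilson fermions, Sakai and collaborators [1] found a continuous transition for $N_F=2$ and a first order one for $N_F=3$ and 6, as expected from universality [2].

The picture has changed since. The physical transition is a crossover [3]. The first order region shrinks on finer lattices, and present data favor a second order or very weakly first order chiral limit even for $N_F\ge3$ [4,5].

The universality argument also has a gap. Critical points with the larger symmetry $U(N_F)\times U(N_F)$ have been proposed for $N_F=2$ [6,7] and for $N_F\ge3$ [8,9,10]. It has been conjectured that the anomalous couplings vanish at $T_c$ for $N_F=3$ [11]. Whether $U(1)_A$ is restored at $T_c$ remains open even for $N_F=2$ [12], and the exact analyses of the Dirac spectrum [13] concern the symmetric phase.

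In this article we ask whether such critical points can be reached from a theory of quarks. The tool is positivity of the measure, as in the QCD inequalities [14].

We write $N=N_F\ge2$ and use lattice units. Quark fields of one flavor on $V$ sites form a space $\mathcal H$ of dimension $n=4N_cV$. Let $D$ be the overlap operator built from the Wilson operator [15]. We need only

$$D+D^\dagger=D^\dagger D=DD^\dagger,\qquad \gamma_5D\gamma_5=D^\dagger .$$

Put $\tilde q=(1-D/2)q$ and $\phi^\pm_{ij}(x)=-\bar q_i(x)P_\pm\tilde q_j(x)$, where $P_\pm=(1\pm\gamma_5)/2$. The weight is

$$d\mu(U)\,\exp\Big[-\bar qDq-m\bar q\tilde q+\frac{g}{(d+1)\cdots(d+N-1)}\sum_x(\det\phi^++\det\phi^-)\Big], \tag{1}$$

with $d=2N_c$ and $g\ge0$. The finite positive measure $\mu$ contains the gauge action and the determinants of any heavier quarks.

The standard action has $g=0$. The last term is the vertex induced by small instantons [16]. It preserves the exact lattice $SU(N)\times SU(N)$ symmetry, and its dimension is $3N\ge6$, so by power counting a small $g$ does not change the continuum limit.

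Let $y\in\mathcal H$ be a unit vector supported on one site, with chirality $\sigma_y=\pm1$. Let $\int dy$ be the sum over sites and chiralities of $d$ times the average over the unit sphere of $\mathbb C^d$. Then $\int dy=n$ and $\int dy\,yy^\dagger=1$.

The sphere average of $(yy^\dagger)^{\otimes N}$ is the sum of all permutation operators divided by $d(d+1)\cdots(d+N-1)$. Reordering the Grassmann fields supplies the sign of each permutation. The last term of Eq. (1) therefore equals

$$g\int dy\prod_{i=1}^N\big[-(\bar q_iy)(y^\dagger\tilde q_i)\big].$$

We expand in $g$, as in the fermion bag method [17]. A configuration is then $\omega=(U;y_1,\dots,y_l)$, with measure $d\nu=d\mu\,g^l\,dy_1\cdots dy_l/l!$.

**Lemma.** For each $\omega$ there are a number $w_\omega\ge0$, a $\gamma_5$-invariant subspace $E_\omega\subset\mathcal H$, and an antihermitian operator $D_\omega$ on $E_\omega$ that anticommutes with $\gamma_5$, with the following property. If a source $-\bar qJ\tilde q$ is added, the partition function is

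$$\int d\nu\;w_\omega^N\,\det(D_\omega+m+J), \tag{2}$$

where $J$ is compressed to $E_\omega\otimes\mathbb C^N$.

*Proof.* With no vertex, take $E_U=\ker(2-D)^\perp$ and $D_U=D(1-D/2)^{-1}$ on $E_U$. The eigenvalues of $D$ lie on the circle $|\lambda-1|=1$, so $D_U$ is antihermitian, and $\gamma_5D_U\gamma_5=D_U^\dagger=-D_U$.

The matrix $D+(m+J)(1-D/2)$ is block triangular with respect to $E_U\oplus\ker(2-D)$. This gives the integrand of Eq. (2) with $w_U=2^{\dim\ker(2-D)}\det_{E_U}(1-D/2)$. The eigenvalues in this determinant equal 1 or come in conjugate pairs, so $w_U>0$.

Now add a vertex $y$ to $\omega$, and let $u$ be the projection of $y$ on $E_\omega$. It has chirality $\sigma_y$. In each flavor the vertex extracts the coefficient of $t$ from a determinant $\det(B+t\,uu^\dagger)$. This coefficient is $|u|^2$ times the determinant of $B$ compressed to $u^\perp$. So $w_\omega$ is multiplied by $|u|^2$, and $D_\omega$ is compressed to $E_\omega\cap u^\perp$. Both properties of $D_\omega$ survive. ∎

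The spectrum of $D_\omega$ is imaginary and symmetric, so $Z_\omega=w_\omega\det(D_\omega+m)\ge0$. We write $\mathbb E$ for the average with weight $Z_\omega^N\,d\nu$. The propagator $G=(D_\omega+m)^{-1}$, extended by zero to $\mathcal H$, satisfies

$$G^\dagger=\gamma_5G\gamma_5,\qquad G+G^\dagger=2m\,G^\dagger G. \tag{3}$$

The topological charge is $Q=\mathrm{tr}_{E_U}\gamma_5-\sum_j\sigma_{y_j}$. When $w_\omega>0$ it is the index of $D_\omega$, and $\mathrm{tr}\,\gamma_5G=Q/m$.

In section 2 we bound the scaling dimensions of the massless theory for every $g\ge0$. In section 3 we bound the topological susceptibility with massive quarks for $g>0$. Section 4 collects the conclusions and their limits.

## 2 Chiral Transition with Massless Quarks

Let $\Phi^\pm=\sum_xh_\pm(x)\phi^\pm(x)$ with $h_\pm\ge0$, and let $\det_k$ denote the upper left $k\times k$ minor. Define

$$C_k=\langle\det{}_k\Phi^+\,\det{}_k\Phi^-\rangle,\qquad M_k=\Big\langle\prod_{i=1}^k\Phi^+_{ii}\Phi^-_{ii}\Big\rangle,\qquad M_0=1 .$$

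**Theorem 1.** At $m=0$, for every $g\ge0$, temperature and volume,

$$k!\,M_k\le C_k\le(k!)^2M_k\quad(k\le N),\qquad M_k^2\le M_{k-1}M_{k+1}\quad(1\le k<N). \tag{4}$$

*Proof.* Take $J=X\otimes h_+P_++X'\otimes h_-P_-$ with flavor matrices $X$ and $X'$. Since $D_\omega$ reverses chirality, the degree in $X$ minus the degree in $X'$ is $NQ$ in every term of the determinant in Eq. (2). Only $Q=0$ therefore contributes to $C_k$, to $M_k$ and to the normalization.

Suppose first that $D_\omega$ is invertible. Then $G$ has only the off-diagonal chiral blocks $S$ and $-S^\dagger$. The source multiplies the weight by

$$\det(1+XX'\otimes W)=\exp\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}\,\mathrm{tr}(XX')^\ell\;\mathrm{tr}\,W^\ell,\qquad W=h_+^{1/2}Sh_-S^\dagger h_+^{1/2}\ge0 .$$

For $\rho,\tau\in S_k$, the coefficient of $\prod_iX_{i\rho(i)}\prod_jX'_{j\tau(j)}$ is $\mathrm{sgn}(\tau\rho)\prod_c\mathrm{tr}\,W^{|c|}$, where $c$ runs over the cycles of $\tau\rho$. This sign cancels the signs in the two minors. With $Y=\mathrm{tr}\,W$ we obtain

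$$M_k=\mathbb E\,Y^k,\qquad C_k=k!\sum_{\pi\in S_k}\mathbb E\prod_{c\in\pi}\mathrm{tr}\,W^{|c|}.$$

Since $W\ge0$, each product lies between 0 and $Y^k$, and the identity permutation gives $Y^k$. This proves the first statement. The second is the Cauchy–Schwarz inequality.

Before normalization all integrands are polynomials in the entries of $D_\omega$. That of $M_k$ is $Z_\omega^{N-k}(Z_\omega Y)^k$, with both factors nonnegative. Singular $D_\omega$ are therefore covered by continuity. ∎

To apply Eq. (4) we make the usual assumption of the universality argument.

**(S)** At $T_c$, the rescaled correlators of $\Phi^\pm$ converge to those of a unitary three-dimensional conformal theory with a discrete spectrum. In it $\phi^\pm$ has dimension $\Delta_\phi=(1+\eta)/2$.

Eq. (4) is homogeneous in the fields, so it holds in the limit. Take $h_+$ independent of Euclidean time, spherically symmetric and of compact support, and let $h_-$ be its translate by a distance $r$. Define $\Delta_k$ by $C_k\sim r^{-2\Delta_k}$ at large $r$, so that $\Delta_0=0$ and $\Delta_1=\Delta_\phi$. By Eq. (4), $M_k$ has the same exponent, and

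$$\Delta_{k-1}+\Delta_{k+1}\le2\Delta_k,\qquad\text{hence}\qquad\Delta_k\le k\Delta_\phi\quad(k\le N). \tag{5}$$

If $\Delta_k<3$, there is a scalar primary of dimension at most $\Delta_k$ with the quantum numbers of the minor. Indeed, the operator product expansion of $\det_k\Phi^+$ contains only rotation invariant operators, and one of them has dimension at most $\Delta_k$. By the unitarity bound, a rotation invariant descendant of a primary of spin $\ell\ge1$ has dimension at least $2\ell+1\ge3$. The operator therefore belongs to the family of a scalar primary.

Suppose now that the critical theory has $U(1)_A$ symmetry. For $k=N$ this primary carries axial charge, so it is not the identity. It is an $SU(N)\times SU(N)$ singlet, and its hermitian part is allowed by the symmetries of QCD. Hence:

**Corollary 1.** Under (S), a critical point with restored $U(1)_A$ has a relevant anomalous perturbation, of dimension at most $N\Delta_\phi$, unless

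$$\eta\ge 6/N-1. \tag{6}$$

No Landau potential, truncation or $\epsilon$ expansion enters this statement.

Cauchy–Schwarz inequalities for multi-meson correlators are known [14,18], and so is the concavity of moment exponents in random systems [19]. The new step is the cancellation of signs in the minors, which transfers that concavity to the anomalous operator.

Eq. (5) is not a general property of scalar field theories. At the $O(2N^2)$ fixed point the $2\times2$ minor is a traceless symmetric tensor. The large $N$ exponents [20] give $\Delta_2-2\Delta_\phi\simeq4/(\pi^2N^2)>0$, in violation of Eq. (5).

### 2.1 $N_F=2$

Eq. (6) requires $\eta\ge2$, for which the chiral susceptibility has no power divergence. Every $U(2)\times U(2)$ critical point with such a divergence is thus unstable against the anomaly. This includes the point of [6,7] and any that has not yet been found.

### 2.2 $N_F=3,4,5,6$

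For $N_F=3,4,5$, stability requires $\eta\ge1,\ 1/2,\ 1/5$ respectively.

For $N_F=3$, the bootstrap kink of [10] lies at $\Delta_\phi\simeq0.62$. If it describes QCD and has $U(3)\times U(3)$ symmetry, it has an anomalous operator of dimension at most about 1.9.

For $N_F=5$, the functional renormalization group study [9] predicts a second order transition. Its fixed point has $U(5)\times U(5)$ symmetry and is stable against the anomaly, in an approximation with $\eta=0$. Eq. (5) gives $\Delta_5\le5/2$ there. That fixed point cannot describe QCD unless corrections raise $\eta$ to at least $1/5$.

For $N_F=6$, Eq. (6) is empty, but concavity gives $\Delta_6\le5\Delta_2-4\Delta_\phi$. Stability then confines $\Delta_2$ to the interval

$$1+\tfrac25\eta\le\Delta_2\le1+\eta .$$

## 3 Topological Susceptibility with Massive Quarks

Corollary 1 leaves open the possibility that the relevant coupling vanishes at $T_c$, as proposed in [8,11]. A vertex in the action does not obviously prevent this, since its effect might be cancelled by the rest of the dynamics. We now show that it is not cancelled.

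Take $m>0$ and normalize per field component:

$$\Sigma=\frac1n\mathbb E\,\mathrm{tr}\,G,\qquad\chi_t=\frac1n\mathrm{Var}\,Q,\qquad\chi_\pi=\frac1n\mathbb E\,\mathrm{tr}\,GG^\dagger=\frac\Sigma m .$$

Differentiating Eq. (2) twice with respect to a source $i\epsilon\gamma_5$ gives the singlet pseudoscalar susceptibility in the same normalization:

$$\chi_{\eta'}=\chi_\pi-N\chi_t/m^2. \tag{7}$$

At a critical point with restored $U(1)_A$ one has $\chi_{\eta'}/\chi_\pi\to1$, which means $\chi_t/(m\Sigma)\to0$.

Put $s_y=y^\dagger Gy$, which is nonnegative by Eq. (3), and $G_{yy'}=y^\dagger Gy'$. Adding one or two vertices gives

$$Z_{\omega+y}=Z_\omega s_y,\qquad Z_{\omega+y+y'}=Z_\omega\big(s_ys_{y'}-\sigma_y\sigma_{y'}|G_{yy'}|^2\big). \tag{8}$$

Define

$$\kappa(y,y')=\mathbb E\,\Big|(s_ys_{y'})^{N/2}-\big(s_ys_{y'}-\sigma_y\sigma_{y'}|G_{yy'}|^2\big)^{N/2}\Big|,$$

$$A=\frac1n\int dy\;\mathbb E\,s_y^{N/2},\qquad K=\frac1n\int dy\,dy'\,\kappa(y,y').$$

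**Theorem 2.** For every $g>0$, $m>0$, gauge measure, temperature and volume,

$$\chi_t\ge\frac{A^2}{1/g+2K},\qquad A\ge\Sigma^{N/2}. \tag{9}$$

*Proof.* The second statement is Jensen's inequality. For the first we use an uncertainty relation for the gas of vertices, in the spirit of the fluctuation bounds of [21].

Let $\Psi(\omega)\propto Z_\omega^{N/2}$, normalized in the real space $L^2(\nu)$. It is bounded, and it vanishes when there are more than $n$ vertices. Define

$$(aF)(\omega)=g\int dy\,\sigma_yF(\omega+y),\qquad(a^\dagger F)(\omega)=\sum_{y\in\omega}\sigma_yF(\omega-y).$$

The form of $\nu$ makes these operators adjoint, and substitution gives $[a,a^\dagger]=gn$. Let $F=(a-a^\dagger)\Psi$, so that $(\Psi,F)=0$.

Since $Q(\omega+y)=Q(\omega)-\sigma_y$, we have $([Q,a]\Psi)(\omega)=g\int dy\,\Psi(\omega+y)$. Eq. (8) then gives

$$\big((Q-\mathbb EQ)\Psi,\,F\big)=(\Psi,[Q,a]\Psi)=gnA. \tag{10}$$

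The commutation relation gives

$$\|F\|^2=gn+2\|a\Psi\|^2-2(\Psi,a^2\Psi).$$

By Eq. (8), the last two terms together equal

$$2g^2\int dy\,dy'\,\sigma_y\sigma_{y'}\,\mathbb E\Big[(s_ys_{y'})^{N/2}-\big(s_ys_{y'}-\sigma_y\sigma_{y'}|G_{yy'}|^2\big)^{N/2}\Big].$$

The bracket has the sign of $\sigma_y\sigma_{y'}$, so $\|F\|^2=gn+2g^2nK$. The Cauchy–Schwarz inequality applied to Eq. (10) now reads

$$(gnA)^2\le n\chi_t\,(gn+2g^2nK),$$

which is Eq. (9). ∎

### 3.1 Degenerate $N_F=3,4,5$

For even $N$, $A$ is the expectation value of a local product of $N/2$ bilinears, and $\kappa$ is a difference of two-point functions of such products. For odd $N$ they are the corresponding half-integer moments of the propagator. We assume that they scale as one- and two-point functions do.

**(H)** In the thermodynamic limit at $T=T_c$, as $m\to0$, there are a length $\xi\to\infty$ and an exponent $x$ such that

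$$\Sigma\asymp\xi^{-\Delta_\phi},\qquad m\Sigma\asymp\xi^{-3},\qquad A\asymp\xi^{-x},\qquad\kappa(y,y')\le C(1+r)^{-2x}e^{-r/\xi}.$$

Here $r$ is the spatial distance between $y$ and $y'$, and $\asymp$ means that the ratio is bounded above and below.

This is hyperscaling for one additional local observable. It assumes nothing about the value of $x$ or about $U(1)_A$.

**Corollary 2.** If $g>0$, (H) holds and $\eta<6/N-1$, then

$$\liminf_{m\to0}\Big(1-\frac{\chi_{\eta'}}{\chi_\pi}\Big)>0. \tag{11}$$

*Proof.* From $A\ge\Sigma^{N/2}$ we get $2x\le N\Delta_\phi<3$. Summing the bound on $\kappa$ over three dimensions gives $K\le C'\xi^{3-2x}$. By Eqs. (7) and (9), for some $c>0$,

$$1-\frac{\chi_{\eta'}}{\chi_\pi}=\frac{N\chi_t}{m\Sigma}\ge\frac{c\,\xi^{3-2x}}{1/g+2C'\xi^{3-2x}}.$$

The right side tends to $c/(2C')>0$. ∎

For $N_F=3$ the condition is $\eta<1$. Under (H), the scenario of [8,11] therefore occurs for no $g>0$ unless $\eta\ge1$.

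### 3.2 $N_F=2$ and $2+1$

For two light flavors no scaling hypothesis is needed. A strange quark of any positive mass is included in $\mu$, and the vertex acts on $u$ and $d$.

With $N=2$ we have $A=\Sigma$ and $\kappa=\mathbb E|G_{yy'}|^2$, so that $K=\chi_\pi=\Sigma/m$. Eqs. (9) and (7) become:

**Corollary 3.** For $N_F=2$ or $2+1$ and every $g>0$, $m>0$, gauge coupling, temperature and volume,

$$\frac1{\chi_t}\le\frac2{m\Sigma}+\frac1{g\Sigma^2},\qquad\chi_{\eta'}\le\frac{\chi_\pi}{1+2g\chi_\pi}<\frac1{2g}. \tag{12}$$

The first relation has the form of the formula known from effective Lagrangians [22]. Here it is an exact inequality, valid also at and above $T_c$.

At $m=0$ in a finite volume, $SU(2)\times SU(2)$ symmetry equates $\chi_{\eta'}$ with the isovector scalar susceptibility $\chi_{a_0}$. Hence

$$\chi_\pi-\chi_{a_0}\ge\frac{2g\chi_\pi^2}{1+2g\chi_\pi},$$

uniformly in the volume. The difference cannot vanish at any temperature at which $\chi_\pi>0$.

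When $\chi_\pi$ diverges at a continuous transition, $\chi_{\eta'}$ and $\chi_{a_0}$ stay below $1/(2g)$. The $U(2)\times U(2)$ class is thus excluded. Among the eight components of $\phi$, only the $O(4)$ vector $(\sigma,\vec\pi)$ can have a susceptibility that grows without bound.

## 4 Conclusions and Discussions

The comparison with universality in [1] relied on the absence of suitable fixed points in the $\epsilon$ expansion. For fixed points with restored $U(1)_A$, the inequalities above replace that search by a general argument:

- For $N_F=2$ and $2+1$, restoration at the critical point is excluded for every $g>0$, with no further assumption.
- For $N_F=3,4,5$ and $\eta<6/N_F-1$, it is excluded for every $g>0$ under (H).
- For the standard action, $g=0$, such a critical point with $\eta<6/N_F-1$ is unstable under (S).

We have not determined the order of the transition for $N_F\ge3$. It may be first order, or continuous with the anomaly present in the critical theory, as in the conformal manifold proposal of [23]. Eq. (5) applies to that proposal as well. With its estimate $\Delta_\phi\simeq0.67$ for $N_F=4$, it requires an operator in the $(\mathbf 6,\mathbf 6)$ representation of dimension at most about 1.34. This condition can be imposed in bootstrap studies.

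Section 3 has two further limits. It needs $g>0$, and we have not proved that gauge field topology alone acts as such a vertex, so an accidental vanishing of the anomalous coupling at $g=0$ is not excluded. Also, its constants are in lattice units. The results restrict the universality class at each lattice spacing, but they do not give the width of the critical region in the continuum limit.

## References

[1] S. Sakai, with Y. Iwasaki, K. Kanaya, S. Kaya and T. Yoshié, "Finite Temperature QCD with Wilson Fermions", arXiv preprint (August 1995).

[2] R. D. Pisarski and F. Wilczek, Phys. Rev. D29 (1984) 338.

[3] Y. Aoki, G. Endrődi, Z. Fodor, S. D. Katz and K. K. Szabó, Nature 443 (2006) 675.

[4] Y. Kuramashi et al., Phys. Rev. D101 (2020) 054509; F. Cuteri, O. Philipsen and A. Sciarra, JHEP 11 (2021) 141; L. Dini et al., Phys. Rev. D105 (2022) 034510.

[5] O. Philipsen, arXiv:2612.49173.

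[6] A. Pelissetto and E. Vicari, Phys. Rev. D88 (2013) 105018.

[7] Y. Nakayama and T. Ohtsuki, Phys. Rev. D91 (2015) 021901.

[8] G. Fejős, Phys. Rev. D105 (2022) L071506.

[9] G. Fejős and T. Hatsuda, Phys. Rev. D110 (2024) 016021.

[10] S. R. Kousvos and A. Stergiou, arXiv:2209.02837. The position of the kink is quoted from [23].

[11] R. D. Pisarski and F. Rennecke, Phys. Rev. Lett. 132 (2024) 251903.

[12] H.-T. Ding, arXiv:2609.21907.

[13] S. Aoki, H. Fukaya and Y. Taniguchi, Phys. Rev. D86 (2012) 114512; M. Giordano, Phys. Rev. D110 (2024) L091504.

[14] D. Weingarten, Phys. Rev. Lett. 51 (1983) 1830; C. Vafa and E. Witten, Nucl. Phys. B234 (1984) 173; S. Nussinov and M. A. Lampert, hep-ph/9911532.

[15] H. Neuberger, Phys. Lett. B417 (1998) 141; M. Lüscher, Phys. Lett. B428 (1998) 342.

[16] G. 't Hooft, Phys. Rev. D14 (1976) 3432.

[17] S. Chandrasekharan, Phys. Rev. D82 (2010) 025007.

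[18] W. Detmold, Phys. Rev. Lett. 114 (2015) 222001.

[19] B. Duplantier and A. W. W. Ludwig, Phys. Rev. Lett. 66 (1991) 247.

[20] F. Kos, D. Poland and D. Simmons-Duffin, JHEP 06 (2014) 091, and references therein.

[21] J. Ginibre, Phys. Lett. A24 (1967) 223; L. Pitaevskii and S. Stringari, J. Low Temp. Phys. 85 (1991) 377.

[22] P. Di Vecchia and G. Veneziano, Nucl. Phys. B171 (1980) 253; H. Leutwyler and A. Smilga, Phys. Rev. D46 (1992) 5607.

[23] S. Chen, A. Cherman and R. D. Pisarski, arXiv:2603.09977.
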